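# Dynamical instability of trapped wave function monopoles, from weak to strong coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that in a two-species Bose condensate with equal scattering lengths, held in a two-dimensional harmonic trap, every wave function monopole of winding number $n\ge2$ is dynamically unstable at every repulsive coupling. The proof uses an exact zero mode of an operator lying between the two Bogoliubov operators, and extends to an explicit range of unequal scattering lengths. For $n=1$ we prove instability above an explicit coupling, below the one at which Busch and Anglin observed it numerically. At large chemical potential $\mu$ we count the growing modes for every $n$, with bounded error. Their number diverges like $\ln\mu$, and their rates form geometric towers. The instabilities persist in the nonlinear equation.

---

A two-species condensate supports stationary states $(\psi_1,\psi_2)\propto f(r)(\cos n\theta,\sin n\theta)$, in which a real order parameter winds $n$ times around an empty core. Busch and Anglin [1] called them wave function monopoles, and pointed out that a change of basis turns them into coincident vortices of charges $\pm n$. They solved the Bogoliubov problem for $n=1$ on a ring, and found instability in a harmonic trap by simulation. Later work on trapped vortices in mixtures has used perturbation theory in the coupling [2,3] or numerical diagonalization [4–6]. Rigorous results are known for the *energetic* instability of related vortices [7,8], but that does not imply exponential growth. A trapped doubly charged vortex of one species, for example, passes through alternating windows of dynamical stability and instability as the coupling increases [9]. In this Letter we show that multiply wound monopoles have no stable windows. We know of no earlier non-perturbative proof of dynamical instability for a trapped monopole.

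We first state the results and reduce the Bogoliubov problem to a count of negative eigenvalues. We then construct the zero mode that settles $n\ge2$, and allow for unequal scattering lengths. After deriving some bounds on the density profile, we treat $n=1$ and the strong coupling limit. We end with the nonlinear problem and three remarks.

In the basis $\psi_\pm=(\psi_1\pm i\psi_2)/\sqrt2$, and in trap units, the Gross-Pitaevskii equations are

$$
i\dot\psi_\pm=\Big(-\tfrac12\nabla^2+\tfrac12r^2-\mu+g|\psi_\pm|^2+g'|\psi_\mp|^2\Big)\psi_\pm ,\qquad g+g'>0. \tag{1}
$$

Put $\beta=(g-g')/(g+g')$. The U(2)-symmetric model of [1] is the case $\beta=0$. The monopole is $\Psi_\pm=(g+g')^{-1/2}f(r)e^{\pm in\theta}$, where

$$
h_nf=0,\qquad h_\ell=-\frac12\Big(\partial_r^2+\frac1r\partial_r\Big)+\frac{\ell^2}{2r^2}+U,\qquad U=\frac{r^2}2+W-\mu,\qquad W=f^2 . \tag{2}
$$

We take the decaying solution with $f>0$ for $r>0$. It exists at every coupling as a constrained energy minimizer, with $f/r^n$ positive at the origin [7]. By standard elliptic estimates, $fe^{in\theta}$ is smooth and decays rapidly with all its derivatives.

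Perturbations separate into sectors of angular number $k$, and each sector $k\ge1$ occurs in two identical copies. We call a mode proportional to $e^{\lambda t}$ *growing* if $\operatorname{Re}\lambda>0$, and *purely growing* if $\lambda>0$.

**Theorem 1.** *If $\beta=0$ and $n\ge2$, the monopole has a purely growing mode with $k=2$ at every coupling. More generally, it has such a mode for any $n\ge1$ whenever*

$$
\beta<\beta_*=\frac{n^2-1}{n(n+1)+M},\qquad M=\max_r r^2W\le\frac{\mu^2-n^2+1}{2}. \tag{3}
$$

**Theorem 2.** *If $\beta=0$, $n=1$ and $\mu\ge20$, the monopole has a purely growing mode with $k=1$. In particular this holds when $gN\ge450\pi\approx1414$, where $N$ is the total particle number.*

The simulations of the instability in [1] have $gN=4000$.

**Theorem 3.** *Let $\beta=0$ and fix $n\ge1$. Growing modes occur only for $1\le k\le2n-1$. For these $k$, put $\nu_k=\sqrt{k(2n-k)}$, and let $\mathcal N_k(\Lambda)$ be the number of independent purely growing modes with $\lambda>\Lambda$ in one copy of the sector. As $\mu\to\infty$, uniformly for $0\le\Lambda\le\mu$,*

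$$
\mathcal N_k(\Lambda)=\frac{\nu_k}{2\pi}\ln\frac{\mu}{\max(\Lambda,1/\mu)}+O(1). \tag{4}
$$

*Every rate is at most $\mu$. Those among the rates $\lambda_1\ge\lambda_2\ge\cdots$ that exceed $1/\mu$ therefore satisfy*

$$
\lambda_j=\mu\exp\big[-2\pi j/\nu_k+O(1)\big]. \tag{5}
$$

*The number of independent growing modes with non-real $\lambda$ stays bounded.*

To linearize (1), put $E=e^{in\theta}$ and write

$$
\sqrt{g+g'}\,\psi_+=fE+u+iv,\qquad \sqrt{g+g'}\,\psi_-=f\bar E+\bar u+i\bar v ,
$$

with complex $u,v$. With $h=-\frac12\nabla^2+U$, the first-order terms give

$$
\dot u=hv+2i\beta WE\operatorname{Im}(\bar Ev),\qquad -\dot v=hu+2WE\operatorname{Re}(\bar Eu). \tag{6}
$$

Sector $k\ge1$ consists of the fields $a(r)e^{i(n-k)\theta}+b(r)e^{i(n+k)\theta}$ with real $a,b$. Its second copy is obtained by $k\theta\to k\theta+\pi/2$. Identifying each of $u,v$ with its pair $(a,b)$, we find that modes solve

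$$
L_-v=\lambda u,\qquad L_+u=-\lambda v, \tag{7}
$$

$$
L_+=\begin{pmatrix}h_{n-k}+W&W\\W&h_{n+k}+W\end{pmatrix},\qquad
L_-=\begin{pmatrix}h_{n-k}+\beta W&-\beta W\\-\beta W&h_{n+k}+\beta W\end{pmatrix}.
$$

These operators are self-adjoint for the measure $r\,dr$, are bounded below, and have discrete spectra. We write $Q_\pm$ for their quadratic forms. Since $f>0$, it is the ground state of $h_n$, so

$$
h_n\ge0,\qquad h_\ell\ge\frac{\ell^2-n^2}{2r^2}\quad(|\ell|\ge n). \tag{8}
$$

For an operator or form, let the index $\iota$ be the number of negative eigenvalues, and let $\bar\iota$ be the number of non-positive ones. Imposing $m$ linear conditions lowers an index by at most $m$.

We need a version of the counting principle of Jones and Grillakis [10], which we now derive. Let $G$ be the inverse of $L_+$ on $Z=(\ker L_+)^\perp$, and define on $Z$ the forms

$$
q_\lambda(v)=Q_-(v)+\lambda^2\langle v,Gv\rangle .
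$$

For $\lambda>0$, a vector $v$ lies in the kernel of $q_\lambda$ exactly when $L_-v+\lambda^2Gv\in\ker L_+$. This says that $(u,v)$ solves (7) with $u=L_-v/\lambda$.

There is a constant $C$ with $L_-\ge L_+-C$. On the positive spectral subspace of $L_+$ we therefore have

$$
q_\lambda\ge L_++\lambda^2L_+^{-1}-C\ge2\lambda-C .
$$

Thus $\iota(q_\lambda)\le\iota(L_+)$ for large $\lambda$. The eigenvalues of $q_\lambda$ are continuous in $\lambda$, so at least $\iota(q_\Lambda)-\iota(L_+)$ of them vanish at values $\lambda>\Lambda$.

Conversely, purely growing modes obey $\langle v_i,L_-v_j\rangle=-\lambda_j^2\langle v_i,Gv_j\rangle$, so they can be chosen orthogonal for both $G$ and $Q_-$. At most $\iota(L_+)$ of them have $\langle v,Gv\rangle\le0$. The others with $\lambda_j>\Lambda$ span a space on which $q_\Lambda$ is negative. Hence, for all $\Lambda\ge0$,

$$
\big|\mathcal N_k(\Lambda)-\iota(q_\Lambda)\big|\le\iota(L_+). \tag{9}
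$$

Since $\iota(q_0)\ge\iota(L_-)-\dim\ker L_+$, it follows that

$$
\mathcal N_k(0)\ge\iota(L_-)-\bar\iota(L_+). \tag{10}
$$

For complex modes the same identity gives $(\lambda_j^2-\bar\lambda_i^2)\langle v_i,Gv_j\rangle=0$. The form of $G$ thus vanishes on the span of the growing modes with $\operatorname{Im}\lambda>0$. So there are at most $\iota(L_+)$ of these, together with their conjugates.

We now prove Theorem 1. Take $k=2$ and $n\ge2$. We will show that the right side of (10) is positive without computing either term. Put $\gamma=(n-1)/(n+1)$, and introduce

$$
\tilde L=\begin{pmatrix}h_{n-2}&0\\0&\gamma h_{n+2}\end{pmatrix}+\frac{n-1}{n}\,W\begin{pmatrix}1&1\\1&1\end{pmatrix}, \tag{11}
$$

with quadratic form $\tilde Q$. At every coupling, $\tilde L$ annihilates the pair

$$
a_0=(n-1)\Big(\frac{f'}r+\frac{nf}{r^2}\Big)-\mu f,\qquad
b_0=(n+1)\Big(\frac{f'}r-\frac{nf}{r^2}\Big)+\mu f . \tag{12}
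$$

The two expressions in parentheses are the trial functions that Seiringer used to prove energetic instability of a one-species vortex [7]. The additional terms and weights in (11) and (12) turn them into an exact solution.

To verify this, let $m=\pm n$ and $\chi=f'+mf/r$. Equation (2) and its derivative give

$$
\chi'-\frac{m-1}{r}\chi=2Uf,\qquad h_{m-1}\chi=-U'f .
$$

Consequently

$$
h_{m-2}\frac{\chi}{r}=\frac1r\,h_{m-1}\chi+\frac1{r^2}\Big(\chi'-\frac{m-1}{r}\chi\Big)
=\Big(\frac{2U}{r^2}-\frac{U'}r\Big)f=-\frac{2\mu f}{r^2}-2W\Big(\frac fr\Big)' .
$$

The harmonic potential cancels in the last step. Since $h_{m-2}f=-2(m-1)f/r^2$, we obtain

$$
h_{m-2}\Big[(m-1)\frac\chi r-\mu f\Big]=-2(m-1)W\Big(\frac fr\Big)' .
$$

The square bracket equals $a_0$ for $m=n$ and $-b_0$ for $m=-n$. Moreover $a_0+b_0=2n(f/r)'$. Therefore

$$
h_{n-2}a_0=-\frac{n-1}{n}W(a_0+b_0),\qquad h_{n+2}b_0=-\frac{n+1}{n}W(a_0+b_0),
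$$

which is $\tilde L(a_0,b_0)=0$.

Near the origin, (2) gives $f=cr^n[1-\mu r^2/(2n+2)+O(r^4)]$ with $c>0$. Thus $a_0\sim2n(n-1)cr^{n-2}$ and $b_0=O(r^{n+2})$. The pair is regular, nonzero and rapidly decaying, so it is an eigenfunction, and $\bar\iota(\tilde L)\ge\iota(\tilde L)+1$.

For every $(a,b)\ne0$, (8) shows that

$$
Q_+(a,b)-\tilde Q(a,b)=(1-\gamma)\langle b,h_{n+2}b\rangle+\frac1n\int W(a+b)^2r\,dr>0. \tag{13}
$$

On the other side,

$$
\tilde Q(a,b)-Q_-(a,-\gamma b)=S-\beta\int W(a+\gamma b)^2r\,dr, \tag{14}
$$

where

$$
S=\gamma(1-\gamma)\langle b,h_{n+2}b\rangle+\frac{n-1}n\int W(a+b)^2r\,dr>0 .
$$

For $\beta=0$, both (13) and (14) are strictly positive. Hence

$$
\bar\iota(L_+)\le\iota(\tilde L)<\bar\iota(\tilde L)\le\iota(L_-), \tag{15}
$$

and (10) supplies a purely growing mode.

Unequal scattering lengths need only one more estimate. By (8), $h_{n+2}\ge2(n+1)W/M$. Writing $a+\gamma b=(a+b)-(1-\gamma)b$, the Cauchy-Schwarz inequality gives

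$$
\int W(a+\gamma b)^2r\,dr\le\Big(\frac n{n-1}+\frac M{n^2-1}\Big)S=\frac S{\beta_*}.
$$

So (14) stays positive, and (15) holds, for all $\beta<\beta_*$. For $n=1$, condition (3) reads $\beta<0$. In sector $k=2$ we then have $Q_+>0$ by (8), whereas $Q_-(f,0)=\beta\int W^2r\,dr<0$, and (10) applies again. This proves Theorem 1, apart from the bound on $M$, which follows from (a) below.

The other two theorems require information about the profile. Introduce the scaled variables

$$
y=\sqrt{2\mu}\,r,\quad \tau=\ln y,\quad R=2\mu,\quad F=f/\sqrt\mu,\quad w=F^2,\quad z=y^2w=2r^2W .
$$

Equation (2) becomes

$$
F_{\tau\tau}=\big[n^2+y^2(w+y^2/R^2-1)\big]F. \tag{16}
$$

Call a function unimodal if it is first non-decreasing and then non-increasing. Let $j_n$ and $j_n'$ be the first positive zeros of the Bessel function $J_n$ and of its derivative. We claim the following.

- **(a)** Both $w$ and $z$ are unimodal, with $w<1$ and $z\le R^2/4-n^2+1$.
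- **(b)** $w\ge1-(j_n'/y)^2-(j_n/j_n')^2y^2/R^2$. For $n=1$, also $w\le y^2/(1+y^2)$.
- **(c)** $w_\tau\le-2Rw$ for $y\ge\sqrt2R$.

For (a), write (16) as $F_{\tau\tau}=y^2(w-\rho)F$, where $\rho=1-n^2/y^2-y^2/R^2$ is unimodal. At local maxima $w\le\rho$, and at local minima $w\ge\rho$. Since $w$ tends to zero at both ends, failure of unimodality would give two maxima with a strictly lower minimum between them. Then $\rho$ would have such a dip as well, which is impossible. The same reasoning applies to $z$, because with $\sigma=y^2$,

$$
4\sigma^2(yF)_{\sigma\sigma}=\big[z-(\sigma-\sigma^2/R^2-n^2+1)\big]\,yF .
$$

Evaluating at the maxima gives the two upper bounds.

For (b), suppose that positive functions $\phi$ and $\Phi$ satisfy (16), with their own squares in place of $w$, and with $\ge$ and $\le$ respectively. Wherever $\phi>\Phi$,

$$
(\Phi\phi_\tau-\phi\Phi_\tau)_\tau\ge y^2\phi\Phi(\phi^2-\Phi^2)>0 .
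$$

On a maximal such interval that is bounded in $y$, this Wronskian would start non-negative and end non-positive, a contradiction. This includes intervals starting at $y=0$, where the Wronskian of regular functions vanishes.

For the lower bound at a point $y_*$, let $\alpha^2$ be the right side of that bound, assumed positive. Take $\Phi=F$ and $\phi=\alpha J_n(j_n'y/y_*)/J_n(j_n')$, up to its first zero. Bessel's equation and $\phi\le\alpha$ give the required differential inequality, so $F(y_*)\ge\alpha$. For the upper bound take $\phi=F$ and $\Phi=y/\sqrt{1+y^2}$. This exceeds $F$ at large $y$, and satisfies

$$
\frac{\Phi_{\tau\tau}}{\Phi}=\frac{1-2y^2}{(1+y^2)^2}\le1+y^2(\Phi^2-1).
$$

For (c), (16) gives $(F_\tau+RF)_\tau\ge R(F_\tau+RF)$ when $y\ge\sqrt2R$. A positive value of $F_\tau+RF$ would grow exponentially, contradicting the decay of $F$.

We now set $\beta=0$. Writing $a=FA$ and $b=FB$, we have

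$$
2\langle a,h_\ell a\rangle=\int\Big\{a_\tau^2+\big[\ell^2+y^2(w+y^2/R^2-1)\big]a^2\Big\}d\tau
=\int w\big[A_\tau^2+(\ell^2-n^2)A^2\big]d\tau . \tag{17}
$$

The last expression is used only for functions vanishing near the origin. Also $2\|a\|^2=\mu^{-1}\int y^2wA^2d\tau$.

To prove Theorem 2, take $n=k=1$ and $R\ge40$. By (10), it suffices to show that $\iota(h_0)\ge2$ and $\bar\iota(L_+)\le1$.

We construct two negative directions for $h_0$, supported on opposite sides of $y_0=9/2$. The first is $a=\max(1-y/y_0,0)$. Using $w\le y^2/(1+y^2)$ in (17),

$$
2\langle a,h_0a\rangle\le2-\frac{2\arctan y_0}{y_0}-\frac{1-y_0^{-2}}2\ln(1+y_0^2)+\frac{y_0^4}{60R^2}
<2-0.600-1.452+0.005<0 .
$$

The second is $a=FA$, with $A=0$ for $y<y_0$ and $A=\min\{1,\frac45\ln(y/y_0)\}$ otherwise. Since $w<1$, we have $\int wA_\tau^2d\tau\le4/5$. To bound $\int wA^2d\tau$ from below, let $\hat A$ equal $A$ for $y\le36$, fall linearly in $y^2$ to zero at $y=40$, and vanish thereafter. Applying $h_1\ge0$ to $\hat A/y$ and integrating by parts gives

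$$
\begin{aligned}
\int wA^2d\tau\ge\int w\hat A^2d\tau&\ge\int\Big[\Big(1-\frac{y^2}{R^2}\Big)\hat A^2-\frac{\hat A_\tau^2}{y^2}\Big]d\tau\\
&\ge\ln8-\frac56-\frac{36^2}{2\cdot40^2}-\frac{8}{25y_0^2}-\frac2{40^2-36^2}>0.81 .
\end{aligned}
$$

By (17), this direction is also negative. Hence $\iota(h_0)\ge2$.

For $\bar\iota(L_+)\le1$, we show that $Q_+(a,b)>0$ for every nonzero pair with $a=0$ at $y_1=2.4$. Using $h_2\ge3/(2r^2)$ and minimizing pointwise over $b$,

$$
2Q_+\ge\int_0^{y_1}(a_y^2-a^2)\,y\,dy+\int_{y>y_1}w(A_\tau^2+pA^2)\,d\tau,\qquad p=\frac{3z}{3+z}-1 . \tag{18}
$$

The first integral is positive definite, because $y_1<j_0=2.4048\ldots$.

Since $j_1'=1.841\ldots$ and $j_1=3.831\ldots$, (b) gives $w\ge1-3.4/y^2-4.4y^2/1600\ge3/8$ for $2.4\le y\le6$. Let $y_2$ be the last point at which $z=6$. Then $y_2>6$ and $c:=w(y_2)<1/6$. On $[y_1,4]$ we have $z\ge2$, so $p\ge1/5$ and $w\sqrt p>1/6$. On $[4,y_2]$ unimodality gives $z\ge6$, so $p\ge1$ and $w\ge c$. Thus $w\sqrt p\ge c$ throughout $[y_1,y_2]$, and

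$$
\int_{y_1<y<y_2}w(A_\tau^2+pA^2)\,d\tau\ge2c\int_{y_1<y<y_2}|AA_\tau|\,d\tau\ge cA(y_2)^2 .
$$

Beyond $y_2$ the function $z$ is non-increasing, so $w_\tau\le-2w$. Integration by parts then gives

$$
0\le\int_{y>y_2}w(A_\tau-A)^2d\tau\le cA(y_2)^2+\int_{y>y_2}w(A_\tau^2-A^2)\,d\tau .
$$

Since $p>-1$, the second integral in (18) is non-negative. It can vanish only if $A=0$ beyond $y_2$, and then also on $[y_1,y_2]$. Finally, $Q_+(0,b)>0$ for $b\neq0$ by (8). This proves the first statement of Theorem 2.

For the second statement, note that $gN=\int W\,d^2x$. Multiplying (2) by $f$ and integrating gives $\mu gN\ge\int(W^2+\frac12r^2W)\,d^2x$. Pointwise,

$$
W^2+\tfrac12r^2W\ge\tfrac32\mu W-\tfrac1{16}\max(3\mu-r^2,0)^2 .
$$

Integration yields $gN\le9\pi\mu^2/8$. So $gN\ge450\pi$ implies $\mu\ge20$.

We turn to Theorem 3. For $k=0$ and $k\ge2n$, both operators in (6) are non-negative, by (8). Equation (7) implies $Q_-(v)/\lambda+Q_+(u)/\bar\lambda=0$. If $\operatorname{Re}\lambda>0$, both forms must then vanish, so $L_-v=L_+u=0$ and $u=v=0$. In the remaining sectors, a purely growing mode satisfies

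$$
\lambda(\|u\|^2+\|v\|^2)=\langle u,(L_--L_+)v\rangle ,
$$

which gives $\lambda\le\max W<\mu$.

Fix $1\le k\le2n-1$, and put $\nu=\nu_k$ and $\kappa^2=k(2n+k)$. Constants below may depend on $n$, but not on $\mu$ or $\Lambda$. By (17),

$$
2Q_-=\int w\big[A_\tau^2+B_\tau^2-\nu^2A^2+\kappa^2B^2\big]d\tau,\qquad
2Q_+=2Q_-+\int wz(A+B)^2d\tau . \tag{19}
$$

Because $\kappa^2-\nu^2=2k^2\ge2$, there is a constant $z_0>0$ such that, for both signs,

$$
-\nu^2A^2+\kappa^2B^2+z_0(A\pm B)^2\ge\tfrac12(A^2+B^2). \tag{20}
$$

By (b), we can fix $y_c\ge1$ and $0<\epsilon<1$ so that $w\ge1/2$ and $z\ge z_0$ on the *plateau* $y_c\le y\le\epsilon R$. We call $y<y_c$ the *core* and $y>\epsilon R$ the *edge*. Requiring functions to vanish at the two junctions changes indices by $O(1)$, so the three regions can be treated separately.

In the core, (17) gives

$$
2\langle a,h_\ell a\rangle-\int y^2a^2d\tau\ge\int(a_y^2-2a^2)\,y\,dy .
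$$

The right side has finite index on the fixed disc $y<y_c$.

In the edge, the form $\int w(A_\tau^2-K^2A^2)\,d\tau$ has index $O(1)$ for every fixed $K>0$. To see this, cut $[\epsilon R,\sqrt2R]$ into $O(1)$ intervals of $\tau$-length at most $1/K$, and require $A$ to vanish at their ends. Unimodality and $w(\epsilon R)\ge1/2$ imply $w(\tau')\le2w(\tau)$ for $\tau'>\tau$ in the edge. On an interval starting at $\tau_0$, therefore,

$$
w(\tau)A(\tau)^2\le2(\tau-\tau_0)\int wA_\tau^2\,d\tau ,
$$

and integration shows that the form is non-negative there. Beyond $\sqrt2R$, (c) gives

$$
0\le\int w(A_\tau-RA)^2d\tau\le\int w(A_\tau^2-R^2A^2)\,d\tau ,
$$

which suffices once $R\ge K$.

On a subinterval of the plateau of $\tau$-length $T$, the form $\int w[A_\tau^2-(\nu^2-V)A^2]\,d\tau$, with an added potential $V$, has index

$$
\frac{\nu T}\pi+O\Big(1+\int|V|\,d\tau\Big). \tag{21}
$$

Indeed, put $A=\varrho\sin\varphi$ and $A_\tau=\nu\varrho\cos\varphi$ in its Euler-Lagrange equation. This gives

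$$
\varphi_\tau=\nu+\frac{w_\tau}{2w}\sin2\varphi-\frac V\nu\sin^2\varphi .
$$

Unimodality and $1/2\le w<1$ imply $\int|w_\tau/w|\,d\tau\le2\ln2$. Sturm's oscillation theorem now yields (21).

Let $D=\mu/[2(1+y^2)]$. The form of $L_+-D$ is non-negative on the plateau by (19) and (20). It has bounded index in the core and the edge by the estimates just given. Hence

$$
\bar\iota(L_+)\le\iota(L_+-D)=O(1). \tag{22}
$$

This bounds the number of non-real growing modes. Put $Y=\sqrt{\mu/\Lambda}\in[1,\infty]$. In view of (9) and (22), formula (4) will follow from

$$
\iota(q_\Lambda)=\frac\nu\pi\ln\min(Y,R)+O(1). \tag{23}
$$

For the lower bound in (23), require that $v\in Z$ and that $u=Gv$ be orthogonal to the negative eigenfunctions of $L_+-D$. These are $O(1)$ conditions, and they imply

$$
\langle v,Gv\rangle=2\langle v,u\rangle-Q_+(u)\le2\langle v,u\rangle-\langle u,Du\rangle\le\langle v,D^{-1}v\rangle .
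$$

For such $v=(FA,0)$, supported in $y_c<y<\min(Y,\epsilon R)$, we obtain

$$
2q_\Lambda(v)\le\int w\big[A_\tau^2-(\nu^2-V)A^2\big]d\tau,\qquad V=4(y/Y)^4 .
$$

Here $\int V\,d\tau\le1$, so (21) gives the lower bound. If the interval is empty, the bound is trivial.

For the upper bound, let $\Lambda>0$ and $C^2=z_0+k^2/2$. Require $v=(a,b)$ to vanish at $y=CY$, and let $v_<$ be its part inside that radius. Put $u=(d,-d)/(2\Lambda)$, where $d=a-b$ for $y>CY$ and $d=0$ otherwise. By (22), a further $O(1)$ conditions place both $v$ and $u$ in the positive spectral subspace of $L_+$. There $\langle v,Gv\rangle\ge2\langle v,u\rangle-Q_+(u)$, so (19) gives

$$
\begin{aligned}
2q_\Lambda(v)\ge2Q_-(v_<)+\int_{y>CY}w\Big[&\tfrac12(A_\tau+B_\tau)^2-\nu^2A^2+\kappa^2B^2\\
&+\Big(\frac{y^2}{Y^2}-\frac{k^2}2\Big)(A-B)^2\Big]d\tau .
\end{aligned}
$$

The integral is non-negative by (20), and $h_{n+k}\ge0$. So $\iota(q_\Lambda)$ exceeds the Dirichlet index of $h_{n-k}$ on $y<CY$ by at most $O(1)$. For $\Lambda=0$ the same conclusion is immediate, with $Y=\infty$. The estimates for the three regions bound that index by $(\nu/\pi)\ln\min(Y,R)+O(1)$. This proves (23), and hence (4). Applying (4) at and just below $\Lambda=\lambda_j$ gives (5), completing the proof of Theorem 3.

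Finally, we show for any $\beta$ that a purely growing mode makes the monopole nonlinearly unstable, even modulo symmetries. We use the energy norm $(\|\nabla\psi\|^2+\|r\psi\|^2)^{1/2}$. In this space (1) is locally well posed by a contraction argument [11]. Since the nonlinearity is polynomial, the time-one map $\mathcal T$ is smooth near $\Psi$. Let $\mathcal O$ be the orbit of $\Psi$ under U(2) if $\beta=0$, and under the two phase rotations otherwise. It contains all spatial rotations of $\Psi$.

For $\psi$ near $\mathcal O$, form the overlap matrix $\int\psi_i\bar\Psi_j\,d^2x$, keeping only its diagonal if $\beta\ne0$. Let $\mathcal U$ be the unitary factor in its polar decomposition, and put $P\psi=\mathcal U^{-1}\psi$. The map $P$ is smooth and constant on symmetry orbits. It retracts a neighbourhood of $\Psi$ into the affine space $\mathcal S$ on which the overlap matrix is Hermitian, and

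$$
P\mathcal T=P\mathcal TP,\qquad \|P\psi-\Psi\|\le\text{const}\cdot\operatorname{dist}(\psi,\mathcal O). \tag{24}
$$

Let $\xi$ be a purely growing mode. It is not tangent to $\mathcal O$, since $\mathcal T$ fixes $\mathcal O$ pointwise. Therefore $P'(\Psi)\xi\neq0$. By (24), this vector is an eigenvector of the derivative of $P\mathcal T$ on $\mathcal S$, with eigenvalue $e^\lambda>1$.

Henry's theorem [12] states that the origin is Lyapunov unstable for a Banach space map $x\mapsto\mathcal Lx+O(\|x\|^2)$ whenever the bounded operator $\mathcal L$ has spectral radius greater than one. We apply it to $P\mathcal T$ on $\mathcal S$ and use (24). It follows that there is a $\delta>0$ such that some solutions starting arbitrarily close to $\Psi$ reach distance $\delta$ from the whole orbit $\mathcal O$.

We close with three remarks. First, with equal scattering lengths no choice of atom number can stabilize a multiply wound monopole in a two-dimensional harmonic trap. Condition (3) shows that this conclusion tolerates a quantified mismatch of the scattering lengths.

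Second, the towers (5) come from the attractive inverse-square potential represented by $-\nu_k^2A^2$ in (19). This mechanism is familiar from the Efimov effect [13], and it also produces geometric sequences of stable waves bound to a one-species vortex line [14]. Here it governs growth rates. The fastest rate is of order $\mu$, so at strong coupling the monopole decays much faster than a trap period. Successive rates fall on average by the factor $e^{2\pi/\nu_k}$. This is about 535 for $n=1$, but only about 8 for $n=k=3$, so higher windings are the better place to look for a tower.

Third, for $n=1$ with equal scattering lengths our proof covers only $\mu\ge20$. Whether that monopole is unstable at every weaker coupling as well is not decided here.
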